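\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{The Erd\H{o}s matching conjecture for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study families of $k$-dimensional subspaces of $\FF_q^n$ in which no $s+1$ members have a direct sum.
  Feng, Shangguan, Yang and Zhang conjectured that the maximum size is attained either by the $k$-spaces inside a
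  fixed subspace of dimension $(s+1)k-1$, or by the $k$-spaces meeting a fixed subspace of dimension $s$.
  The conjecture was known for $s=1$, for $k \le 2$, for $n=(s+1)k$, and for $n$ larger than about $(2s+1)k-s$.

  We prove all other cases when $q \geq 3$, and all but at most $81$ triples $(n,k,s)$ when $q=2$.
  In the cases that we settle, there are no other extremal families.
\end{abstract}

\section{Introduction}

One of the central problems of extremal set theory asks how many $k$-subsets of an $n$-set can be chosen so that no $s+1$ of them are pairwise disjoint.
Erd\H{o}s~\cite{Erdos} conjectured that it is best to take either all $k$-subsets of a set of size $(s+1)k-1$, or all $k$-sets meeting a set of size $s$.
A well-known theorem of Frankl~\cite{Frankl} confirms this for $n \geq (2s+1)k-s$.

This paper is about the $q$-analog of the problem. Let $V = \FF_q^n$, let $\gb{n}{k}$ be the number of $k$-dimensional subspaces (\emph{$k$-spaces}) of $V$, and put $[n] = \gb{n}{1}$.
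A \emph{matching} is a collection of nonzero subspaces whose sum is direct, and $\nu(\cF)$ is the size of a largest matching in the family $\cF$.
Families with $\nu(\cF) \le 1$ are the intersecting families, for which the answer is classical:

\begin{theorem}[Hsieh~\cite{Hsieh}]\label{thm:hsieh}
  Let $n \geq 2k+2$, and let $\cF$ be a family of $k$-spaces with $\nu(\cF) \le 1$. Then $|\cF| \le \gb{n-1}{k-1}$, with equality only if $\cF$ consists of all $k$-spaces containing a fixed $1$-space.
\end{theorem}

The bound holds for all $n \geq 2k$, see Frankl and Wilson~\cite{FW}.

\smallskip

For general $s$ there are two natural families with $\nu \le s$. A \emph{clique} consists of all $k$-spaces in a fixed subspace of dimension $(s+1)k-1$.
A \emph{cover} consists of all $k$-spaces which meet a fixed $s$-space nontrivially. Their sizes are
\[
  A(s) = \gb{(s+1)k-1}{k} \qquad\text{and}\qquad B(n,s) = \gb{n}{k} - q^{ks}\gb{n-s}{k}.
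\]

\begin{conjecture}[Feng, Shangguan, Yang and Zhang~\cite{FSYZ}]\label{conj:main}
  Let $n \geq (s+1)k$. Every family $\cF$ of $k$-spaces of $\FF_q^n$ with $\nu(\cF) \le s$ satisfies $|\cF| \le \max\{A(s), B(n,s)\}$.
\end{conjecture}

The case $k=1$ is trivial. In~\cite{FSYZ} the conjecture is proved for $k=2$, for $n=(s+1)k$, and for $n \geq (2s+1)k-s+c$, where $c \le 3$.
This leaves an interval of about $s(k-1)$ values of $n$. It contains $n=(s+1)k+s-1$, where cliques and covers have the same order of magnitude.
A different $q$-analog, in which one forbids $s+1$ subspaces that are only \emph{pairwise} disjoint, was studied earlier by Ihringer~\cite{Ihringer}.

Our main result closes the interval, apart from finitely many binary cases:

\begin{theorem}\label{thm:main}
  Let $k \geq 3$, $s \geq 2$ and $n \geq (s+1)k$. Suppose that at least one of the following holds:
  \[
    q \geq 3, \qquad k \geq 30, \qquad (s,n) \notin \{ (2,3k+1),\ (3,4k+1),\ (3,4k+2) \}.
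  \]
  If $\cF$ is a family of $k$-spaces of $\FF_q^n$ with $\nu(\cF) \le s$, then $|\cF| \le \max\{A(s), B(n,s)\}$.
  If equality holds, then $\cF$ is a clique or a cover.
\end{theorem}

Together with the known cases $s=1$ and $k \le 2$, this proves Conjecture~\ref{conj:main} over every field with at least three elements.
Over $\FF_2$ there remain $81$ triples $(n,k,s)$, which we do not decide.

\smallskip

Our inductive step is in the spirit of the work of Filmus and Ihringer~\cite{FI} on Boolean degree~$1$ functions on the Grassmann graph.
They restrict a function to the quotients of points, and dually to hyperplanes, apply induction there, and then show that the restrictions fit together only in trivial ways.
We restrict a minimal counterexample in two similar ways. Induction shows that it is not concentrated on any point or in any hyperplane.
The restrictions are then put together through the degree~$1$ part of the family, which can be read off either from the points or from the hyperplanes.
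Comparing the two descriptions shows that $s+1$ random members form a matching with positive probability.

To pass to a subfamily with bounded degrees we use the peeling procedure of Kupavskii and Zakharov~\cite{KZ}, which was adapted to $t$-intersecting families of subspaces by Ihringer and Kupavskii~\cite{IK}.
Peeling alone loses a factor that can be as large as $(q/(q-1))^k$. The degree~$1$ argument is what makes the result exact.

Section~\ref{sec:base} treats $n=(s+1)k$, and Section~\ref{sec:thin} contains the two main tools.
The induction is carried out in Section~\ref{sec:induction} and completed for $q=2$ in Section~\ref{sec:binary}.
Section~\ref{sec:future} lists some open questions.

\section{Preliminaries}

Throughout, $k \geq 3$ and $q$ are fixed, and we write
\[
  Q = q^k, \qquad \theta = \frac{q}{q-1}, \qquad E_s = q^{k(sk-1)}, \qquad \gamma_m = \prod_{j=1}^m \frac{1}{1-q^{-j}}.
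\]
Note that $[m] < \theta q^{m-1}$ and $\gamma_m \le \theta^m$, and that $\gamma_m < 3.5$ for all $q$ and $m$.

\subsection{Quotients and counting}

\emph{Points} and \emph{lines} are $1$-spaces and $2$-spaces. Two subspaces are \emph{disjoint} if their intersection is $0$, and otherwise they \emph{meet}.
An $a$-space of $\FF_q^n$ is disjoint from exactly $q^{ab}\gb{n-a}{b}$ subspaces of dimension $b$.
For a family $\cF$ of $k$-spaces and a subspace $K$, put
\[
  \cF/K = \{ (W+K)/K : W \in \cF,\ W \cap K = 0 \}.
\]
A $k$-space of $V/p$, where $p$ is a point, is the image of exactly $Q$ subspaces of dimension $k$. Taking $p$ in the $s$-space of a cover gives
\begin{equation}\label{eq:rec}
  B(n,s) = \gb{n-1}{k-1} + Q\,B(n-1,s-1) = \sum_{j=0}^{s-1} Q^j \gb{n-1-j}{k-1}.
\end{equation}
Since $\gb{a}{b} = \gamma_b\, q^{b(a-b)} \prod_{j=a-b+1}^{a} (1-q^{-j})$, we have
\begin{equation}\label{eq:gauss}
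  (1-2^{b-a})\,\gamma_b\, q^{b(a-b)} < \gb{a}{b} \le \gamma_b\, q^{b(a-b)}.
\end{equation}
Let $s \geq 2$, and write
\[
  n = (s+1)k + r, \qquad \delta = r+1-s, \qquad \beta = \theta(1-q^{-s})\,\gamma_{k-1}\, q^{(k-1)\delta},
\]
where $r \geq 0$. Then $\beta E_s = [s]\gamma_{k-1} q^{(k-1)(n-k)}$, so \eqref{eq:rec} and \eqref{eq:gauss} give
\begin{equation}\label{eq:AB}
  \tfrac{31}{32}\gamma_k E_s < A(s) \le \gamma_k E_s, \qquad B(n,s) > \tfrac{31}{32}\beta E_s.
\end{equation}

\subsection{The degree 1 part of a family}\label{sec:deg1}

Let $\cG$ be a nonempty family of $k$-spaces, and let $W \in \cG$ be uniformly random. For a point $p$ and a hyperplane $\pi$, put
\[
  \mu(p) = \Pr[p \subseteq W], \qquad y(\pi) = \Pr[W \subseteq \pi].
\]
These are the averages over $\cG$ of the Boolean degree~$1$ functions called $p^+$ and $\pi^+$ in~\cite{FI}.
The two lists of numbers are linked by the Fourier transform. Let $\lambda$ be the distribution of a uniformly random nonzero vector of $W$, so that $\lambda(v) = \mu(\langle v \rangle)/(Q-1)$ for $v \ne 0$.
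Fix a nontrivial additive character $\psi$ of $\FF_q$, and put $\hat\lambda(f) = \sum_v \lambda(v)\psi(f(v))$ for $f \in V^*$. Then $\hat\lambda(0)=1$, and
\begin{equation}\label{eq:fourier}
  \hat\lambda(f) = \frac{Q\,y(\ker f)-1}{Q-1} \quad (f \neq 0), \qquad\quad
  q^{-n}\sum_f \hat\lambda(f)^2 = \sum_v \lambda(v)^2 \le \frac{\max_p \mu(p)}{Q-1}.
\end{equation}

\begin{lemma}\label{lem:relations}
  If $\nu(\cG) \le s$, then
  \[
    q-1 \le \sum_{m=2}^{s+1} \binom{s+1}{m} (Q-1)^m\, q^{-n} \sum_{f \in V^*} \hat\lambda(f)^m.
  \]
\end{lemma}
\begin{proof}
  Choose $W_0, \ldots, W_s \in \cG$ independently and uniformly. Their sum is never direct, so there are always at least $q-1$ nonzero tuples $(w_0,\ldots,w_s)$ with $w_i \in W_i$ and $\sum w_i = 0$.
  The sum of $m$ independent samples from $\lambda$ vanishes with probability $q^{-n}\sum_f \hat\lambda(f)^m$.
  Hence the $m$th term on the right is the expected number of such tuples with exactly $m$ nonzero entries.
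\end{proof}

\section{The smallest dimension}\label{sec:base}

We begin with $n=(s+1)k$. The bound in this case is due to~\cite{FSYZ}. We give a short proof by averaging over spreads, in the manner of Greene and Kleitman~\cite{GK}, and determine the case of equality.

\begin{lemma}\label{lem:base}
  Let $s \geq 2$ and $n=(s+1)k$. If $\nu(\cF) \le s$, then $|\cF| \le A(s)$, with equality only for cliques.
\end{lemma}
\begin{proof}
  Identify $V$ with $\FF_Q^{s+1}$. The $1$-dimensional $\FF_Q$-subspaces form a set of $(Q^{s+1}-1)/(Q-1)$ subspaces of dimension $k$ over $\FF_q$. Call its images under $GL(V)$ \emph{spreads}.
  Elements of a spread which are independent over $\FF_Q$ form a matching. So the members of $\cF$ in a spread lie in an $\FF_Q$-hyperplane, and there are at most $(Q^s-1)/(Q-1)$ of them.
  Averaging over all spreads gives $|\cF| \le \frac{Q^s-1}{Q^{s+1}-1}\gb{n}{k} = A(s)$.

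  Suppose that equality holds. Then $\cF$ meets every spread in a full $\FF_Q$-hyperplane. In particular, $\cF$ has two disjoint members. We claim:
  \begin{center}
    \emph{If $W, W' \in \cF$ are disjoint, then every $k$-space in $W+W'$ belongs to $\cF$.}
  \end{center}
  First let $X \subseteq W+W'$ be disjoint from both $W$ and $W'$. As $GL(V)$ is transitive on such triples, some spread contains $W,W',X$, with $X$ in the $\FF_Q$-span of $W$ and $W'$. Hence $X \in \cF$.
  The complements of $W$ in $W+W'$ are the graphs of the linear maps $W' \to W$, and two graphs are disjoint if the difference of the maps is invertible.
  Invertible $k \times k$ matrices generate the additive group of all $k \times k$ matrices, so by repeating the first step we find that all complements of $W$ belong to $\cF$.
  An arbitrary $k$-space $X \subseteq W+W'$ has a common complement $W''$ with $W$. Applying what we just proved to the pair $W'',W$ gives $X \in \cF$, as claimed.

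  Let $Z$ be a subspace of largest dimension all of whose $k$-spaces belong to $\cF$. By the claim, $\dim Z \geq 2k$.
  Suppose that some $W \in \cF$ contains a vector $v \notin Z$. Applying the claim to $W$ and a $k$-space of $Z$ disjoint from $W$, we find a $(k-1)$-space $K \subseteq Z$ with $K+\langle v \rangle \in \cF$.
  Every $k$-space of $Z + \langle v \rangle$ which is not in $Z$ has the form $X = K' + \langle v+u \rangle$, with $K' \subseteq Z$ and $u \in Z$.
  Since $\dim(K+K'+\langle u \rangle) \le 2k-1$, there is a $k$-space $W' \subseteq Z$, disjoint from $K$, with $K' + \langle u \rangle \subseteq K+W'$.
  The claim for $K+\langle v\rangle$ and $W'$ gives $X \in \cF$. This contradicts the choice of $Z$.
  So $\cF$ consists of the $k$-spaces of $Z$, and $\dim Z = n-1$.
\end{proof}

\section{Thin families}\label{sec:thin}

\begin{definition}
  A family $\cG$ of $i$-spaces is \emph{$s$-thin} if $\nu(\cG) \le s$ and, for $0 \le j \le i$, every $j$-space lies in at most $[si]^{i-j}$ members of $\cG$.
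\end{definition}

Let $c_s$ be the maximum of $|\cG|/E_s$ over all $s$-thin families $\cG$ of $k$-spaces, in ambient spaces of any dimension. Taking $j=0$ in the definition shows that $c_s \le \theta^k$.

The next lemma is the peeling procedure of~\cite{KZ,IK}, stated for matchings. The branching in its proof goes back to Erd\H{o}s and Lov\'asz~\cite{EL}.

\begin{lemma}\label{lem:peel}
  Let $s \geq 1$, and let $\cF$ be a family of nonzero subspaces of dimension at most $d$ with $\nu(\cF) \le s$.
  Then there are $s$-thin families $\cT_i$ of $i$-spaces, for $1 \le i \le d$, such that $\cT_d \subseteq \cF$ and every member of $\cF$ contains a member of some $\cT_i$.
\end{lemma}
\begin{proof}
  We use induction on $d$, the case $d=0$ being empty. Consider the families $\cT$ of nonzero subspaces of dimension at most $d$ such that $\nu(\cT) \le s$ and every member of $\cF$ contains a member of $\cT$.
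  Choose one which minimizes $\sum_{T \in \cT} \dim T$, and let $\cT_d$ consist of its $d$-spaces. By minimality, $\cT_d \subseteq \cF$.

  Let $J$ be a proper subspace of some $T \in \cT_d$. We find a subspace $U$ of dimension at most $sd$ which is disjoint from $J$ and meets every member of $\cT_d$ containing $J$.
  If $J=0$, take the sum of a largest matching in $\cT$. If $J \neq 0$, then by minimality, replacing $T$ by $J$ creates a matching $J, T_1, \ldots, T_s$. Take $U = T_1 + \cdots + T_s$, which meets every member of $\cT$ because $\nu(\cT) \le s$.

  Thus every member of $\cT_d$ through $J$ contains $J+p$ for one of the at most $[sd]$ points $p$ of $U$. Downward induction on $\dim J$ shows that $\cT_d$ is $s$-thin.
  Now apply the induction hypothesis to $\cT \setminus \cT_d$.
\end{proof}

A thin family has small values of $\mu$. We now show that it also has small values of $y$, because one member outside a hyperplane lowers the matching number available inside it. For $s \geq 2$, put
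\[
  \varepsilon_s = \theta^k \sum_{i=1}^{k-1} q^{-(k-i)((s-1)i-1)}.
\]

\begin{lemma}\label{lem:hyperplane}
  Let $s \geq 2$, let $\cG$ be an $s$-thin family of $k$-spaces, and let $\pi$ be a hyperplane. Suppose that some $k$-space $W_0 \nsubseteq \pi$ satisfies $\nu(\cG \cup \{W_0\}) \le s$.
  Then at most $(c_{s-1} + \varepsilon_s) E_s/Q$ members of $\cG$ lie in $\pi$.
\end{lemma}
\begin{proof}
  Let $\cG_\pi$ consist of the members in $\pi$, and let $K = W_0 \cap \pi$, a $(k-1)$-space.
  A subspace of $\pi$ which is disjoint from $K$ is disjoint from $W_0$. Hence $\nu(\cG_\pi/K) \le s-1$, and Lemma~\ref{lem:peel} gives $(s-1)$-thin families $\cS_1, \ldots, \cS_k$ for $\cG_\pi/K$.

  If $W \in \cG_\pi$ is disjoint from $K$ and $(W+K)/K$ contains $S/K \in \cS_i$, then $W$ contains one of the $q^{i(k-1)}$ complements of $K$ in $S$.
  So the number of members of $\cG_\pi$ disjoint from $W_0$ is at most
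  \begin{equation}\label{eq:disjoint}
    \sum_{i=1}^{k-1} q^{i(k-1)}\, [(s-1)i]^i\, [sk]^{k-i} \;+\; q^{k(k-1)} c_{s-1} E_{s-1}.
  \end{equation}
  The last term equals $c_{s-1}E_s/Q$. For $i \geq 2$, the $i$th term is at most $E_s/Q$ times the $i$th term of $\varepsilon_s$.
  At most $[k-1][sk]^{k-1}$ members meet $K$. Adding these to the term $i=1$ gives $[k+s-2][sk]^{k-1}$, which is at most $E_s/Q$ times the first term of $\varepsilon_s$.
\end{proof}

The two bounds are combined in the next lemma. Define
\[
  P_s(z) = \sum_{m=2}^{s+1} \binom{s+1}{m} (z-1)^{m-2} = z^{s-1} + 2z^{s-2} + \cdots + (s-1)z + s.
\]
For $s,z \geq 2$ we have $P_{s+1}(z) = zP_s(z) + s+1 \le (z+1)P_s(z)$. So if $2 \le z \le Q-1$, then $Q^{-s}P_s(z)$ is nonincreasing in $s$.

\begin{lemma}\label{lem:glue}
  Let $s \geq 2$ and $n \geq (s+1)k+1$. Let $\cF$ be a family of $k$-spaces which spans $V$ and has $\nu(\cF) \le s$, and let $\cG \subseteq \cF$ be $s$-thin of size $gE_s > 0$.
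  If $z \geq 2$ and $z \geq (c_{s-1}+\varepsilon_s)/g$, then
  \[
    \Bigl(q-1-\frac1q\Bigr)\, g \le q\,\theta^{k-1}\,(Q-1)\,Q^{-s} P_s(z).
  \]
\end{lemma}
\begin{proof}
  Every hyperplane $\pi$ fails to contain some member of $\cF$, so Lemma~\ref{lem:hyperplane} gives $Q\,y(\pi) \le z$.
  As $z \geq 2$, it follows from \eqref{eq:fourier} that $|\hat\lambda(f)| \le (z-1)/(Q-1)$ for all $f \neq 0$. Put $\mu^* = \max_p \mu(p)$. For $m \geq 2$, \eqref{eq:fourier} now gives
  \[
    q^{-n}\sum_f \hat\lambda(f)^m \le q^{-n} + \Bigl(\frac{z-1}{Q-1}\Bigr)^{m-2} \frac{\mu^*}{Q-1}.
  \]
  By Lemma~\ref{lem:relations}, $q-1 \le q^{-n}Q^{s+1} + (Q-1)\mu^* P_s(z)$.
  Finally, $q^{-n}Q^{s+1} \le 1/q$, and $\mu^* \le [sk]^{k-1}/(gE_s) \le q\theta^{k-1}Q^{-s}/g$.
\end{proof}

\section{Point quotients and hyperplanes}\label{sec:induction}

Call $(n,s)$ \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:main} for our fixed $q$ and $k$.
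Among the pairs with $s \geq 2$ and $r \geq 0$, the inadmissible ones are those with $q=2$, $k \le 29$, $s \le 3$ and $1 \le r \le s-1$.
In this section and the next we derive a contradiction from the following.

\begin{assumption}\label{ass}
  \begin{enumerate}[(a)]
    \item The pair $(n,s)$ is admissible, and $\cF$ is a family of $k$-spaces of $\FF_q^n$ with $\nu(\cF) \le s$.
    \item We have $|\cF| \geq \max\{A(s),B(n,s)\}$, and $\cF$ is neither a clique nor a cover.
    \item Subject to this, $s$ is as small as possible, and then $n$ is as small as possible.
  \end{enumerate}
\end{assumption}

By Lemma~\ref{lem:base}, $r \geq 1$. We first look at $\cF$ from a point.

\begin{lemma}\label{lem:point}
  For every point $p$ there is an $sk$-space, not containing $p$, which meets all members of $\cF$.
  In particular, at most $[sk]\gb{n-2}{k-2}$ members of $\cF$ contain $p$.
\end{lemma}
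\begin{proof}
  If $\nu(\cF/p) \geq s$, then there is a matching $p, W_1, \ldots, W_s$ with $W_i \in \cF$, and $U = W_1 + \cdots + W_s$ is as required.
  Every member through $p$ then contains one of the $[sk]$ lines joining $p$ to a point of $U$.

  Suppose instead that $\nu(\cF/p) \le s-1$. We have
  \begin{equation}\label{eq:lift}
    |\cF| \le \gb{n-1}{k-1} + Q\,|\cF/p|.
  \end{equation}
  By \eqref{eq:rec}, $B(n,s) \geq \gb{n-1}{k-1} + Q\gb{n-2}{k-1} \geq 2\gb{n-1}{k-1}$. Also $A(s) \geq Q^k A(s-1)$.
  So if $|\cF/p| \le A(s-1)$, then $|\cF| \le \frac12 B(n,s) + Q^{1-k}A(s)$, which is too small. Hence $|\cF/p| > A(s-1)$.

  The pair $(n-1,s-1)$ has $r+k-1 \geq 3$ in place of $r$, so it is admissible if $s \geq 3$.
  By the minimality of $s$, or by Theorem~\ref{thm:hsieh} if $s=2$, we get $|\cF/p| \le B(n-1,s-1)$, with equality only for a cover.
  Comparing with \eqref{eq:rec}, equality must hold both here and in \eqref{eq:lift}. Then $\cF$ is a cover, contrary to the assumption.
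\end{proof}

Apply Lemma~\ref{lem:peel} to $\cF$, and let $\ell_i E_s$ be the number of members of $\cF$ which contain a member of $\cT_i$. Thus $|\cF| \le (\ell_1 + \cdots + \ell_k)E_s$.
By Lemma~\ref{lem:point}, $\ell_1 E_s \le [s][sk]\gb{n-2}{k-2}$. For $i \geq 2$ we have $\ell_i E_s \le [si]^i \gb{n-i}{k-i}$. Using \eqref{eq:gauss}, these bounds become
\begin{equation}\label{eq:layers}
  \ell_1 \le \beta\, q^{-r}\, \frac{1-q^{1-k}}{q-1}, \qquad\quad
  \ell_i \le \theta^i \gamma_{k-i}\, q^{(k-i)(\delta - s(i-1))} \quad (2 \le i \le k).
\end{equation}

\begin{lemma}\label{lem:large}
  We have $r \le s-1$.
\end{lemma}
\begin{proof}
  Suppose that $r \geq s$, so that $\delta \geq 1$ and $\theta q^{-\delta} \le 1/(q-1)$.
  We use the inequality $(1-q^{-j})/(q-1) = q^{-1} + \cdots + q^{-j} \le 1-2^{-j}$.
  By \eqref{eq:layers}, $\ell_1/\beta \le \frac14(1-2^{1-k})$, and for $i \geq 2$,
  \[
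    \frac{\ell_i}{\beta} \le \frac{q^{-s(i-1)(k-i)}}{1-q^{-s}} \prod_{j=k-i+1}^{k-1} \frac{1-q^{-j}}{q-1}
    \le \frac43 \cdot 4^{-(i-1)(k-i)} \prod_{j=k-i+1}^{k-1} (1-2^{-j}).
  \]
  For $k=3$ the three bounds are $\frac{3}{16}, \frac14, \frac12$, with sum $\frac{15}{16}$.
  For $k \geq 4$ we get $\ell_1/\beta \le \frac14$ and $\ell_k/\beta \le \frac{7}{16}$, while the other terms add up to at most $\frac43(k-2)4^{2-k} \le \frac16$.
  In both cases $|\cF| \le \frac{15}{16}\beta E_s$, which is less than $B(n,s)$ by \eqref{eq:AB}.
\end{proof}

Next we look at $\cF$ from a hyperplane.

\begin{lemma}\label{lem:span}
  The family $\cF$ spans $V$.
\end{lemma}
\begin{proof}
  As $(n,s)$ is admissible and $1 \le r \le s-1$, we have $q \geq 3$, $s \geq 4$ or $k \geq 30$. So $(n-1,s)$ is admissible.
  If $\cF$ lies in a hyperplane, then by the minimality of $n$ it is a clique or a cover of that hyperplane.
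  The former is excluded by assumption, and the latter by $B(n-1,s) < B(n,s)$.
\end{proof}

From now on $\cG = \cT_k$ and $g = \ell_k$, so that $\cG \subseteq \cF$ is $s$-thin and $|\cG| = gE_s$.
Since $\delta \le 0$, and $(i-1)(k-i) \geq k-2$ for $2 \le i \le k-1$, \eqref{eq:layers} gives
\begin{equation}\label{eq:middle}
  \ell_2 + \cdots + \ell_{k-1} \le (k-2)\,\theta^k q^{\delta - s(k-2)} \le \theta^3 q^{\delta - s}.
\end{equation}
The last step holds because the middle expression is nonincreasing in $k \geq 3$.

\begin{lemma}\label{lem:top}
  \begin{enumerate}[(a)]
    \item If $q \geq 3$ or $s \geq 4$, then $g > 0.9\,\theta$.
    \item If $q=2$, $s=3$ and $k \geq 30$, then $g > 2.8$.
    \item If $q=2$, $s=2$ and $k \geq 30$, then $g > 2.99$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $L = \ell_2 + \cdots + \ell_{k-1}$. If $\delta=0$, then $\beta \geq (1+1/q)\gamma_2 = \theta^2$ and $\ell_1 \le \beta\theta q^{-s}$.
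  If $\delta \le -1$, then $s \geq 3$, $\beta \le \theta\gamma_k q^{1-k}$ and $\ell_1 \le \theta^2\gamma_k q^{-k-1}$.
  Using $|\cF| \geq B(n,s)$ in the first case and $|\cF| \geq A(s)$ in the second, we obtain from \eqref{eq:AB} that
  \begin{equation}\label{eq:g}
    g > \theta^2\bigl(\tfrac{31}{32} - \theta q^{-s}\bigr) - L \quad (\delta=0), \qquad\quad
    g > \gamma_k\bigl(\tfrac{31}{32} - \theta^2 q^{-k-1}\bigr) - L \quad (\delta \le -1).
  \end{equation}

  (a) Let $\delta=0$. By \eqref{eq:middle}, $g/\theta > \theta(\frac{31}{32} - 2\theta q^{-s})$. This exceeds $1.4$ for $q=2$ and $s \geq 4$, and $0.95$ for $q=3$.
  For $q \geq 4$ it is at least $\frac{31}{32}\theta - 2(q-1)^{-2} \geq \frac{31}{32}$.

  Let $\delta \le -1$. For $q \geq 3$ we use $\gamma_k \geq \theta$ to get $g/\theta > \frac{31}{32} - 2\theta^2q^{-4} > 0.91$.
  For $q=2$ and $s \geq 4$ we use $\gamma_k \geq \frac{64}{21}$ to get $g > \frac{64}{21}\cdot\frac{23}{32} - \frac14 > 1.9$.

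  (b) For $q=2$ and $k \geq 30$, \eqref{eq:middle} gives $L \le 16(k-2)/Q < 10^{-6}$. Both bounds in \eqref{eq:g} then exceed $2.8$.

  (c) Here $n=3k+1$ and $E_2 = Q^{2k-1}$. By Lemma~\ref{lem:point}, applied in $V/p$, at least $Q^{2k-2}(Q-1)$ of the $k$-spaces through any point $p$ are missing from $\cF$.
  Since $|\cT_1| \le 3$ and $B(n,2) = 3\gb{3k}{k-1} - 2\gb{3k-1}{k-2}$, we get
  \[
    gE_2 \geq 3Q^{2k-2}(Q-1) - 2\gb{3k-1}{k-2} - 10^{-6}E_2.
  \]
  By \eqref{eq:gauss}, $\gb{3k-1}{k-2} \le E_2/Q^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q \geq 3$]
  If the theorem fails, then Assumption~\ref{ass} holds for some $\cF$. We have $c_{s-1} \le \theta^k$ and
  $\varepsilon_s \le \theta^k(1+(k-2)q^{2-k}) \le \frac43\theta^k$.
  By Lemma~\ref{lem:span} and Lemma~\ref{lem:top}(a), we may apply Lemma~\ref{lem:glue} with $z = 2.6\,\theta^{k-1}$.
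  Its left-hand side is larger than $0.9\,(q - \frac{1}{q-1}) \geq 2.25$.
  As $z \le Q-1$, its right-hand side is at most the value for $s=2$, and so at most
  \[
    \frac{q\theta^{k-1}(z+2)}{Q} = 2.6\Bigl(\frac{\theta^2}{q}\Bigr)^{k-1} + 2\Bigl(\frac{\theta}{q}\Bigr)^{k-1}
    \le 2.6\cdot\frac{9}{16} + \frac12 < 2.
  \]
  This is a contradiction.
\end{proof}

\section{The binary field}\label{sec:binary}

Let $q=2$. Now $\theta^k = Q$, and the bound $c_{s-1} \le \theta^k$ is too weak. We improve it by applying Lemma~\ref{lem:glue} to thin families themselves.
With $z = \sqrt Q$, that lemma says:
\begin{equation}\label{eq:binary}
  \text{if} \quad g\sqrt Q \geq c_{s-1} + \varepsilon_s, \quad\text{then}\quad g \le 2(Q-1)Q^{1-s}P_s(\sqrt Q).
\end{equation}
The last expression is nonincreasing in $s$. We also have
\begin{equation}\label{eq:eps}
  \varepsilon_2 \le Q + 4(k-2), \qquad \varepsilon_3 \le 2 + (k-2)2^{3-k} \le 3, \qquad \varepsilon_s \le \tfrac34 \quad (s \geq 4).
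\end{equation}
Indeed, for $2 \le i \le k-1$ we have $(k-i)(i-1) \geq k-2$ and $(k-i)(2i-1) \geq 2k-3$, and raising $s$ by one divides every term of $\varepsilon_s$ by at least $4$.

\begin{lemma}\label{lem:cs}
  We have $c_t \le \sqrt{2Q}$ for all $t \geq 3$. If $k \geq 30$, then $c_2 \le 2.1\sqrt Q$.
\end{lemma}
\begin{proof}
  Suppose that a $t$-thin family has size $g'E_t$, where $g'$ exceeds the stated bound. Then $g' > 4 > \gamma_k$.
  By Lemma~\ref{lem:base} and \eqref{eq:AB}, its span has dimension at least $(t+1)k+1$. So \eqref{eq:binary} applies inside this span, with $t,g'$ in place of $s,g$.

  If $t \geq 3$, then $g'\sqrt Q > \sqrt2\, Q \geq Q+3 \geq c_{t-1} + \varepsilon_t$. Hence $g' \le 2(Q-1)Q^{-2}(Q+2\sqrt Q+3)$.
  This is less than $3.7$ for $Q=8$ and less than $3.4$ for $Q \geq 16$, a contradiction.

  If $t=2$ and $k \geq 30$, then $g'\sqrt Q > 2.1\,Q \geq c_1 + \varepsilon_2$. Hence $g' \le 2(\sqrt Q+2) < 2.1\sqrt Q$, again a contradiction.
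\end{proof}

This will be enough for $s \geq 3$. For $s=2$ we estimate the sums in Lemma~\ref{lem:relations} more carefully, by a moment argument of the kind used for level-$1$ inequalities.

\begin{lemma}\label{lem:moment}
  Give each nonzero vector $v$ of a finite binary vector space a weight $a(v) \in [0,a^*]$, with total weight $T$.
  Let $X$ be a random subspace which contains any $i$ given independent vectors with probability at most $\rho$.
  Then the expected weight of $X$ is at most $(2^{i-1}-1)a^* + T\rho^{1/i}$.
\end{lemma}
\begin{proof}
  Write $a(X)$ for the weight of $X$, and sum $a(v_1)\cdots a(v_i)$ over all independent $i$-tuples in $X$.
  Each $v_j$ has to avoid at most $2^{i-1}-1$ nonzero vectors, so the sum is at least $\max\{a(X) - (2^{i-1}-1)a^*, 0\}^i$.
  Its expectation is at most $T^i\rho$. Now apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:two}
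  Assumption~\ref{ass} cannot hold with $q=2$ and $s=2$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:large}, $n=3k+1$, and so $k \geq 30$. By Lemma~\ref{lem:top}(c), $|\cG| > 2.99\,Q^{2k-1}$.
  We use the notation of Section~\ref{sec:deg1} for $\cG$, and put $C = \sum_p \mu(p)^2$.

  \textbf{Points.} Since $\cG$ is $2$-thin, a random $W \in \cG$ contains a given $i$-space with probability at most $Q^{1-2i}$.
  Give each point $p$ the weight $\mu(p) \le 1/Q$. The total weight is $Q-1$, and the expected weight of $W$ is $C$. Lemma~\ref{lem:moment} with $i=5$ gives
  \[
    C \le 15/Q + Q^{-4/5} \le 1.25\,Q^{-4/5}.
  \]
  Hence by \eqref{eq:fourier}, $\sum_f \hat\lambda(f)^2 = 2Q^3C/(Q-1)^2 \le 2.51\,Q^{1/5}$.

  \textbf{Hyperplanes.} Let $\pi$ be a hyperplane. By Lemmas~\ref{lem:hyperplane} and~\ref{lem:span} and by \eqref{eq:eps}, $y(\pi) \le 2.01/2.99 < 3/4$.
  So by Markov's inequality some $W_0 \in \cG$ with $W_0 \nsubseteq \pi$ has weight at most $4C$. At most $4C|\cG|$ members of $\cG$ meet $W_0$.
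  By \eqref{eq:disjoint}, at most $(\frac12 + 4(k-2)/Q + 1)E_2$ members lie in $\pi$ and are disjoint from $W_0$.
  Therefore $y(\pi) < 0.51$, and so $|\hat\lambda(f)| < 0.51$ for all $f \neq 0$.

  \textbf{Combining the two.} Give each nonzero $f \in V^*$ the weight $\hat\lambda(f)^2$, and let $X \subseteq V^*$ be the annihilator of a random $W \in \cG$.
  Three given independent functionals lie in $X$ with probability at most $\gb{3k-2}{k}/|\cG| \le 1.2/Q$.
  As $\hat\lambda(f) \le y(\ker f) = \Pr[f \in X]$, Lemma~\ref{lem:moment} with $i=3$ gives
  \[
    \sum_{f \neq 0} \hat\lambda(f)^3 \le \sum_{f \ne 0} \hat\lambda(f)^2 \Pr[f \in X] \le 3\cdot 0.51^2 + 2.51\,Q^{1/5}(1.2/Q)^{1/3} < 0.95,
  \]
  where we used $Q^{2/15} \geq 16$. In Lemma~\ref{lem:relations}, the term $m=2$ equals $3C$, and the term $m=3$ is at most $\frac12(1+0.95)$.
  So $1 \le 3C + 0.975$, which is false.
\end{proof}

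\begin{proof}[Proof of Theorem~\ref{thm:main} for $q=2$]
  If the theorem fails, then Assumption~\ref{ass} holds for some $\cF$. By Lemma~\ref{lem:two}, $s \geq 3$. By Lemma~\ref{lem:span}, we may use \eqref{eq:binary}.

  Suppose that $s \geq 4$. Then $g > 1.8$ by Lemma~\ref{lem:top}(a). Lemma~\ref{lem:cs} and \eqref{eq:eps} give $c_{s-1} + \varepsilon_s \le \sqrt{2Q} + \frac34 \le 1.8\sqrt Q$. Hence
  \[
    g \le 2Q^{-2}\bigl(Q^{3/2} + 2Q + 3Q^{1/2} + 4\bigr) < 1.6
  \]
  for all $Q \geq 8$, a contradiction.

  Suppose that $s=3$. Then $k \geq 30$ by Lemma~\ref{lem:large}, and $g > 2.8$ by Lemma~\ref{lem:top}(b).
  We have $c_2 + \varepsilon_3 \le 2.1\sqrt Q + 3 \le 2.8\sqrt Q$. Hence $g \le 2(Q+2\sqrt Q+3)/Q < 2.1$, a contradiction.
\end{proof}

\section{Future work}\label{sec:future}

What is left of Conjecture~\ref{conj:main} is $q=2$ and $3 \le k \le 29$, with $(s,n)$ equal to $(2,3k+1)$, $(3,4k+1)$ or $(3,4k+2)$.
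We have not optimized the constant $30$. For the smallest values of $k$, however, our bounds on the layers $\ell_i$ and on the constants $c_s$ are too weak. The first undecided case concerns $3$-spaces of $\FF_2^{10}$ with $s=2$.

\smallskip

A Hilton--Milner type theorem for large $n$ is proved in~\cite{FSYZ}. It would be interesting to know, for every $n \geq (s+1)k$, the largest family with $\nu \le s$ which is contained in neither a clique nor a cover.

\smallskip

Finally, one can ask for a rainbow version, in which the members of a matching are taken from $s+1$ different families.
Lemma~\ref{lem:relations} extends to this setting at once, but Lemma~\ref{lem:hyperplane} uses that the member outside the hyperplane is compatible with the whole family inside it.

\end{document}
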